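\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Specker's principle and three qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathrm{P}}
\newcommand{\down}{\mathop{\downarrow}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Specker's principle says that pairwise commeasurable sharp measurements are jointly commeasurable. We prove that it rules out every post-quantum correlation in any theory that contains quantum theory. Precisely, a state on a partial Boolean algebra has a Hilbert space realization if and only if it extends to a transitive partial Boolean algebra in which the system coexists with an eight-dimensional quantum system in a pure state. As corollaries we characterize the commuting-operator correlations of every Bell scenario, and the partial Boolean algebras that embed into projection lattices. Finally, we show that eight is optimal: an ancilla of dimension seven excludes no almost quantum correlation of the CHSH scenario.
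\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the problem, raised by Popescu and Rohrlich~\cite{pr}, of finding a physical principle that permits the correlations of quantum theory and no others. One of the oldest candidates is due to Specker~\cite{specker}: if any two of several questions can be answered together, then all of them can. Specker conjectured that this is the fundamental principle of quantum mechanics~\cite{cabello12}. How much of quantum theory does it enforce?

Most work on this question uses a numerical consequence of the principle, known as consistent exclusivity or local orthogonality: the probabilities of pairwise exclusive events sum to at most one~\cite{lo,afls}. Yan~\cite{yan} and Amaral, Terra Cunha and Cabello~\cite{atc} had the idea of applying these inequalities to an unknown system together with an independent quantum system, as is legitimate in any theory that extends quantum theory. The reach of that method is known exactly. Even with quantum systems of unbounded dimension, it yields the set of \emph{almost quantum} correlations~\cite{afls}, which is strictly larger than the quantum set~\cite{ngha}.

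We show that the principle itself closes the gap. We take it in the form given by Kochen and Specker~\cite{ks}, namely that the sharp events of a system form a partial Boolean algebra, and we require implication between events to be transitive, as it is in every orthomodular poset. Our main result is that if a system can be composed, subject to these axioms, with three qubits prepared in a pure state, then its state is quantum. The same three qubits serve for every system, however many parties, measurements and outcomes it involves. We assume no linear structure on the composite, no dynamics, and no rule for updating states. Our second result is that no smaller quantum system will do.

Several earlier results are close to this one. Gonda, Kunjwal, Schmid, Wolfe and Sainz~\cite{gonda} showed that a theory obeying Specker's principle cannot realize all almost quantum models of all contextuality scenarios. Their argument uses pairwise compatible measurements that do not form a context, so it does not constrain a given Bell correlation. Abramsky and Barbosa~\cite{ab} proposed transitive partial Boolean algebras and their tensor products as a way of approaching the quantum set, and derived consistent exclusivity from them. Cabello~\cite{cabello19,cabello26} argues for the quantum set from a hypothesis of a different kind: a postulate of maximality, or plenitude, for all scenarios at once, supplemented by requirements attached to each scenario. We use no such postulate, and test one state at a time. For the simplest Bell scenario an exact characterization by another principle was recently given in~\cite{ramanathan}. Finally, composition with a small quantum system is known to force C*-algebraic structure when Jordan algebras are assumed from the outset~\cite{hancheolsen}.

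The paper is laid out as follows. Section~\ref{sec:pba} fixes definitions and states the main theorem. Section~\ref{sec:frames} collects facts about copies of a projection lattice inside a partial Boolean algebra. Section~\ref{sec:commutants} contains the central step: an event commeasurable with seven dimensions of such a copy extends uniquely to one commeasurable with all eight. In Section~\ref{sec:reflections} this lets us compose reflections of the ancilla that are controlled by incompatible events. Section~\ref{sec:states} extracts a positive definite function from these operations, which proves the theorem, and draws the corollaries. Section~\ref{sec:seven} shows that dimension seven does not suffice.

\section{Partial Boolean algebras}
\label{sec:pba}

\begin{definition}
A \emph{partial Boolean algebra}~\cite{ks} is a set $L$ of \emph{events} with a reflexive symmetric relation $\odot$ of \emph{commeasurability}, constants $0,1$, a negation $\neg$, and operations $\wedge,\vee$ defined on commeasurable pairs, subject to Specker's principle:
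\begin{itemize}
\item[(S)] any pairwise commeasurable subset of $L$ can be enlarged to one that is a Boolean algebra under these operations.
\end{itemize}
A \emph{morphism} preserves $\odot$, the constants and the operations. We write $a\le b$ if $a\odot b$ and $a\wedge b=a$, and we call $a,b$ \emph{orthogonal} if $a\le\neg b$. The algebra is \emph{transitive} if $\le$ is a transitive relation.
\end{definition}

Transitivity says that two events which imply opposite outcomes of a third are orthogonal. This is the logical exclusivity principle of~\cite{ab}. The basic example is the algebra $\Proj(K)$ of closed subspaces of a real or complex Hilbert space $K$, where $U\odot U'$ means that the projections $P_U$ and $P_{U'}$ commute.

We write $\sd$ for symmetric difference. By (S), an event commeasurable with each of several pairwise commeasurable events is commeasurable with all their Boolean combinations. We use this throughout. If $L$ is transitive and $e\in L$, then $\down e=\{a\mid a\le e\}$ is a transitive partial Boolean algebra with top $e$ and negation $a\mapsto e\wedge\neg a$. Products of partial Boolean algebras are formed componentwise.

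\begin{lemma}
\label{lem:parts}
Let $e_1,\dots,e_n$ be pairwise orthogonal events of a transitive partial Boolean algebra. Then $(a_i)\mapsto\bigvee_i a_i$ is an isomorphism from $\prod_i\down e_i$ onto the algebra of events below $\bigvee_i e_i$ that are commeasurable with every $e_i$. Its inverse sends $a$ to the family of its \emph{parts} $a\wedge e_i$.
\end{lemma}
\begin{proof}
If $a\le e_i$ and $b\le e_j$ with $i\ne j$, then $a\le e_i\le\neg e_j\le\neg b$, so $a\odot b$. Hence, given commeasurable $a_i,b_i\le e_i$ for each $i$, all the events $a_i,b_i,e_i$ lie in one Boolean algebra. Conversely, if $a\odot b$ and both are commeasurable with every $e_i$, then $a$, $b$ and the $e_i$ lie in one Boolean algebra. Inside a Boolean algebra the claim is standard.
\end{proof}

Thus commeasurability can be tested, and Boolean operations can be computed, part by part.

\begin{definition}
\label{def:ancilla}
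A \emph{state} on a partial Boolean algebra $A$ is a function $p\colon A\to[0,1]$ with $p(1)=1$ that is additive on orthogonal pairs. It is \emph{quantum} if there are a complex Hilbert space $H$, a morphism $\pi\colon A\to\Proj(H)$ and a unit vector $\xi\in H$ with $p(a)=\|P_{\pi(a)}\xi\|^2$ for all $a$.

The state $p$ \emph{admits the ancilla} $K$ if there are
\begin{itemize}
\item a transitive partial Boolean algebra $L$;
\item morphisms $\alpha\colon A\to L$ and $F\colon\Proj(K)\to L$ with $\alpha(a)\odot F(U)$ for all $a$ and $U$;
\item a state $\omega$ on $L$ with $\omega\circ\alpha=p$ and $\omega(F(\spn\psi))=1$ for some unit vector $\psi\in K$.
\end{itemize}
\end{definition}

The second condition is the universal property of the tensor product of van den Berg and Heunen~\cite{bh}, whose transitive version is studied in~\cite{ab}. Neither morphism need be injective, and their images need not generate $L$. Our main result is the following.

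\begin{theorem}
\label{thm:main}
A state on a partial Boolean algebra is quantum if and only if it admits the ancilla $\R^8$.
\end{theorem}

One direction is immediate. For a quantum state take $L=\Proj(H\otimes\C^8)$, let $\alpha(a)=\pi(a)\otimes\C^8$ and $F(U)=H\otimes(U+iU)$, and let $\omega$ be the vector state of $\xi\otimes\psi$. The converse occupies the next four sections.

\section{Frames}
\label{sec:frames}

From now on $L$ is a transitive partial Boolean algebra and $V$ is a finite-dimensional real Hilbert space.

\begin{definition}
A \emph{frame} is a morphism $F\colon\Proj(V)\to L$. Its \emph{commutant} over a subspace $W\subseteq V$ is
\[
 C_F(W)=\{b\le F(W)\mid b\odot F(U)\text{ for all subspaces }U\subseteq W\}.
\]
\end{definition}

We abbreviate $F(\spn(v_1,\dots,v_n))$ to $F(v_1,\dots,v_n)$. By (S), the commutant $C_F(W)$ is a partial Boolean algebra with top $F(W)$, and \emph{restriction} $b\mapsto b\wedge F(W)$ is a morphism $C_F(V)\to C_F(W)$.

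An event $b\in C_F(W)$ can be used to choose between two subspaces $U,U'$ of $W$. Put
\[
 F_b(U,U')=(F(U)\wedge\neg b)\vee(F(U')\wedge b).
\]
By Lemma~\ref{lem:parts} this is a morphism $\Proj(W)\times\Proj(W)\to\down F(W)$, and $F_b(U,U)=F(U)$. For orthonormal $u,v\in V$ write $[uv]=F(u-v)$. If $u,v\in W$, write also
\[
 [uv]_b=F_b\bigl(\spn(u-v),\spn(u+v)\bigr)=[uv]\sd(b\wedge F(u,v)).
\]
Given a set $M$ of \emph{marked} vectors, let $[uv]^M$ be $[uv]_b$ if exactly one of $u,v$ is marked, and $[uv]$ otherwise. For four orthonormal vectors, put $[uv|u'v']^M=[uv]^M\vee[u'v']^M$. We omit $M$ when it is empty.

The next identity is a form of the Peres--Mermin square~\cite{mermin}.

\begin{lemma}
\label{lem:square}
Let $v_0,v_1,v_2,v_3$ be orthonormal, and either all in $W$ or all unmarked. Then $[v_0v_1|v_2v_3]^M$ and $[v_0v_2|v_1v_3]^M$ are commeasurable, and their symmetric difference is $[v_0v_3|v_1v_2]^M$.
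\end{lemma}
\begin{proof}
The planes
\begin{equation}
\label{eq:planes}
 \spn(v_0-v_1,v_2-v_3),\quad \spn(v_0-v_2,v_1-v_3),\quad \spn(v_0-v_3,v_1-v_2)
\end{equation}
are the $(-1)$-eigenspaces of the three double transpositions of the $v_i$. These commute, and each is the product of the other two. So the planes are commeasurable, and each is the symmetric difference of the other two. In the unmarked case, apply $F$. Otherwise apply the morphism $U\mapsto F_b(U,gU)$, where $g$ is the orthogonal map of $W$ that negates the marked $v_i$ and fixes their orthogonal complement.
\end{proof}

\begin{proposition}
\label{prop:unique}
If $\dim W\ge3$, then restriction $C_F(V)\to C_F(W)$ is injective.
\end{proposition}
\begin{proof}
Let $b\in C_F(V)$, let $z\perp W$ be a unit vector, and let $u,u',k\in W$ be orthonormal. Lemma~\ref{lem:square}, applied over $V$ with $M=\{k\}$, gives
\[
 ([zu]\vee[u'k]_b)\sd([zu']\vee[uk]_b)=[zk]_b\vee[uu'].
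\]
The left-hand side is determined by $b\wedge F(W)$. Hence so, in turn, are $[zk]_b$, the event $b\wedge F(z,k)=[zk]_b\sd[zk]$, and $b\wedge F(z)$. Letting $z$ run through an orthonormal basis of $W^\perp$ recovers $b$.
\end{proof}

A \emph{subalgebra} of $\Proj(V)$ is a subset that contains $0$ and is closed under the Boolean operations where these are defined. For frames $F,G$ and an event $c$, both $\{U\mid F(U)=G(U)\}$ and $\{U\mid F(U)\odot c\}$ are subalgebras.

\begin{lemma}
\label{lem:generate}
Let $\dim V=8$ and let $z,k,k'$ be orthonormal. A subalgebra $\cS$ that contains $\Proj(z^\perp)$, $\spn(z-k)$ and $\spn(z-k')$ is all of $\Proj(V)$.
\end{lemma}
\begin{proof}
Call a unit vector $w\perp z$ good if $\spn(z-w)\in\cS$. Suppose that $z,v_1,v_2,v_3$ are orthonormal and that $v_1,v_2$ are good. With $v_0=z$, the first two planes in~\eqref{eq:planes} belong to $\cS$. Hence so does the third, and $v_3$ is good. Thus every unit vector orthogonal to $z,k,k'$ is good. Any unit vector in $z^\perp$ is orthogonal to an orthonormal pair of these, so it is good too.

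Next let $U$ satisfy $\|P_Uz\|^2=\frac12$. Then $P_Uz=\frac12(z-w)$ for a unit vector $w\perp z$, and $U$ is the orthogonal sum of $\spn(z-w)$ and $U\cap z^\perp$. So $U\in\cS$.

Now let $r$ be a unit vector and $\lambda=\langle r,z\rangle^2$. Suppose $\lambda\le\frac12$. The component of $z$ in $r^\perp$ has squared norm $1-\lambda\ge1-2\lambda$, so there are orthonormal $r',r''\perp r$ with $\langle r',z\rangle^2=\langle r'',z\rangle^2=\frac12-\lambda$. The commeasurable planes $\spn(r,r')$ and $\spn(r,r'')$ lie in $\cS$, hence so does their intersection $\spn(r)$. If $\lambda>\frac12$, the previous case applies to each vector of an orthonormal basis of $r^\perp$, and we take the complement. So $\cS$ contains all lines, and therefore all subspaces.
\end{proof}

\section{Commutants}
\label{sec:commutants}

In a ring with a system of matrix units, the commutant of the system is isomorphic to each of its corners. The lattice version of this fact underlies von Neumann's coordinatization theorem~\cite{vonneumann}. We now prove a version that needs neither products nor joins of incompatible events.

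\begin{theorem}
\label{thm:commutant}
Let $F\colon\Proj(V)\to L$ be a frame with $\dim V=8$, and let $W\subseteq V$ be a hyperplane. Then restriction $C_F(V)\to C_F(W)$ is an isomorphism.
\end{theorem}
\begin{proof}
Restriction is injective by Proposition~\ref{prop:unique}. Fix $b\in C_F(W)$. We construct an extension of $b$ in three steps, and then show that extension preserves commeasurability.

Let $W=z^\perp$ with $\|z\|=1$, and let $u_1,u_2,u_3,k_1,k_2,k_3,y$ be an orthonormal basis of $W$. Throughout, $\{i,j,l\}=\{1,2,3\}$. Regard the eight vectors as the vertices of a cube whose edges in direction $i$ are $zu_i$, $u_jk_l$, $u_lk_j$ and $k_iy$. For $M\subseteq\{k_1,k_2,k_3,y\}$ define
\[
 K_i^M=[zu_i|u_jk_l]^M\vee[u_lk_j|k_iy]^M.
\]
This makes sense because no edge at $z$ has a marked end. Both $K_i^M$ and $K_j^M$ split into parts along the orthogonal events
\[
 F(z,u_i,u_j,k_l)\qquad\text{and}\qquad F(u_l,k_i,k_j,y),
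\]
which we call the lower and upper $l$-faces. The vertices of the upper face lie in $W$. By Lemma~\ref{lem:square} the upper parts are therefore commeasurable, with symmetric difference $[u_ly|k_ik_j]^M$. If $k_l\notin M$, the same lemma shows that the lower parts are commeasurable, with symmetric difference $[zk_l|u_iu_j]$.

\emph{Step 1.} Take $M=\{y\}$. By the above, $K_1^M,K_2^M,K_3^M$ are pairwise commeasurable. By (S), the following two events are then commeasurable:
\begin{align*}
 K_1^M&=[zu_1|k_1y]^M\vee[u_2k_3|u_3k_2],\\
 K_2^M\sd K_3^M&=[zk_1|u_1y]^M\vee[u_2u_3|k_2k_3].
\end{align*}
Hence so are their parts below $F(z,u_1,k_1,y)$. Since the basis of $W$ was arbitrary, we have shown that
\begin{equation}
\label{eq:step1}
 ([zu]\vee[u'k]_b)\odot([zu']\vee[uk]_b)\quad\text{for all orthonormal }u,u',k\in W.
\end{equation}

\emph{Step 2.} Now let $M$ be a subset of $\{k_1,k_2,k_3\}$ of even size. By~\eqref{eq:step1}, the lower parts of $K_i^M$ and $K_j^M$ are commeasurable even when $k_l\in M$. So $K_1^M,K_2^M,K_3^M$ lie in a Boolean algebra. The three events $D_l^M=K_i^M\sd K_j^M$ lie in it as well, and their symmetric difference is $0$.

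The lower part of $D_l^M$ depends only on whether $k_l\in M$. The same holds for its upper part $[u_ly|k_ik_j]^M$, since $k_l$ is marked precisely when exactly one of $k_i,k_j$ is. So $D_l^M$ takes one value $D_l$ when $k_l\notin M$, and one value $D_l'$ when $k_l\in M$. The four choices of $M$ give four triples
\[
 (D_1,D_2,D_3),\quad(D_1,D_2',D_3'),\quad(D_1',D_2,D_3'),\quad(D_1',D_2',D_3),
\]
each pairwise commeasurable with symmetric difference $0$. In particular $D_l'$ is commeasurable with $D_i$ and $D_j$, and hence with $D_i\sd D_j=D_l$. So all six events lie in one Boolean algebra. There $D_i'\sd D_j'=D_l=D_i\sd D_j$, which shows that
\[
 e=D_l\sd D_l'
\]
does not depend on $l$. This event is commeasurable with each $D_l$ and each upper face, and
\[
 e\wedge F(u_l,k_i,k_j,y)=[k_ik_j]\sd[k_ik_j]_b=b\wedge F(k_i,k_j).
\]

\emph{Step 3.} The three upper faces are pairwise commeasurable with join $F(W)$. Therefore $e\odot F(W)$ and $e\wedge F(W)=b\wedge F(k_1,k_2,k_3)$. It follows that $e\le F(z,k_1,k_2,k_3)$. Define
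\[
 \tilde b=b\vee(e\wedge F(z))=e\vee\bigl(b\wedge F(u_1,u_2,u_3,y)\bigr).
\]
By the first expression and Lemma~\ref{lem:parts}, we have $\tilde b\wedge F(W)=b$, and the subalgebra $\cS=\{U\mid F(U)\odot\tilde b\}$ contains $\Proj(W)$. Next, $e$ is commeasurable with
\[
 D_l=[zk_l|k_ik_j]\vee[u_iu_j|u_ly],
\]
and hence with its part $[zk_l|k_ik_j]$ below $F(z,k_1,k_2,k_3)$. By the second expression, $\tilde b$ is commeasurable with this part too. So $\cS$ contains $\spn(z-k_l,k_i-k_j)$, and therefore $\spn(z-k_l)$, for each $l$. Lemma~\ref{lem:generate} gives $\cS=\Proj(V)$, that is, $\tilde b\in C_F(V)$.

\emph{Step 4.} Restriction is thus a bijective morphism, for every frame on $V$. It remains to show that commeasurable $b,c\in C_F(W)$ have commeasurable extensions. The map $U\mapsto F(U)\wedge\tilde b$ is a frame in $\down\tilde b$, and $c\wedge b$ lies in its commutant over $W$. Let $c_1\le\tilde b$ be the extension of $c\wedge b$ for this frame. In the same way $c\wedge\neg b$ has an extension $c_0\le\neg\tilde b$ for the frame $U\mapsto F(U)\wedge\neg\tilde b$. By Lemma~\ref{lem:parts}, the event $c_0\vee c_1$ lies in $C_F(V)$, restricts to $c$, and is commeasurable with $\tilde b$. By injectivity it is the extension of $c$.
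\end{proof}

\section{Controlled reflections}
\label{sec:reflections}

In this section and the next, $p$ is a state on $A$ that admits the ancilla $V=\R^8$, witnessed by $L$, $\alpha$, $F_0$, $\omega$ and $\psi$. Choose orthonormal vectors $x_1,x_2,y_1,y_2$ with $\psi=(x_1+y_1)/\sqrt2$, and let $Z$ be the four-dimensional orthogonal complement of their span. The subspace $Z$ will be left untouched, and serves to keep track of the events of $A$.

\begin{definition}
A frame $F\colon\Proj(V)\to L$ is \emph{adapted} if it agrees with $F_0$ on $\Proj(Z)$ and there is a morphism $\alpha_F\colon A\to C_F(V)$ with $\alpha_F(a)\wedge F(Z)=\alpha(a)\wedge F_0(Z)$ for all $a\in A$.
\end{definition}

The frame $F_0$ is adapted, and $\alpha_F$ is unique by Proposition~\ref{prop:unique}. More generally, suppose that adapted frames $F,G$ agree on $\Proj(W)$ for some $W\supseteq Z$. The same proposition, applied to their common restriction $\Proj(W)\to\down F(W)$, gives
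\begin{equation}
\label{eq:local}
 \alpha_F(a)\wedge F(W)=\alpha_G(a)\wedge G(W).
\end{equation}

There are two ways to obtain new adapted frames from an adapted frame $F$. If $g$ is an orthogonal map of $V$ fixing $Z$ pointwise, then $(Fg)(U)=F(gU)$ is adapted, with $\alpha_{Fg}=\alpha_F$. If $a\in A$ and $v\perp Z$ is a unit vector, let $R_v$ be the reflection in $v^\perp$ and define the frame
\[
 (Fs_a^v)(U)=F_{\alpha_F(a)}(U,R_vU).
\]

\begin{lemma}
The frame $Fs_a^v$ is adapted, and for all unit vectors $v,w\perp Z$,
\begin{equation}
\label{eq:twice}
 (Fs_a^vs_a^w)(U)=F_{\alpha_F(a)}(U,R_vR_wU).
\end{equation}
\end{lemma}
\begin{proof}
The frame $G=Fs_a^v$ agrees with $F$ on $\Proj(v^\perp)$, and $Z\subseteq v^\perp$. By Theorem~\ref{thm:commutant} we may take for $\alpha_G$ the composite
\[
 A\xrightarrow{\ \alpha_F\ }C_F(V)\cong C_F(v^\perp)=C_G(v^\perp)\cong C_G(V).
\]
The event $\alpha_F(a)$ already lies in $C_G(V)$, so $\alpha_G(a)=\alpha_F(a)$. Substituting this into the definition of $Gs_a^w$ gives~\eqref{eq:twice}.
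\end{proof}

Let $\Gamma$ be the group generated by symbols $s_a$ for $a\in A$, subject only to $s_a^2=1$. By~\eqref{eq:twice} each operation $s_a^v$ is an involution. So every unit vector $v\perp Z$ determines a right action $F\mapsto F\gamma^v$ of $\Gamma$ on the set of adapted frames.

\begin{proposition}
\label{prop:rules}
Let $F$ be adapted, let $\gamma,\delta\in\Gamma$, and let $v,w\perp Z$ be orthonormal.
\begin{enumerate}
\item[(a)] The frames $F\gamma^v$ and $F$ agree on $\Proj(v^\perp)$.
\item[(b)] $Fg\gamma^v=F\gamma^{gv}g$ for every orthogonal $g$ fixing $Z$ pointwise.
\item[(c)] $F\gamma^v\delta^w=F\delta^w\gamma^v$.
\item[(d)] The frame $F\gamma^v\gamma^w$ depends on $v,w$ only through the plane $\Pi$ that they span; we denote it by $F\gamma^\Pi$. It agrees with $F$ on every subspace invariant under $R_vR_w$.
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to prove (a)--(c) for generators. Part (a) is immediate, and (b) follows from $gR_v=R_{gv}g$.

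For (c), let $U\subseteq v^\perp$. Then also $R_wU\subseteq v^\perp$. So for any adapted $G$, the event $(Gs_c^w)(U)$ is determined by the restriction of $G$ to $\Proj(v^\perp)$ and by $\alpha_G(c)\wedge G(v^\perp)$. By (a) and~\eqref{eq:local}, these data are the same for $G=F$ and $G=Fs_a^v$. Hence
\[
 (Fs_a^vs_c^w)(U)=(Fs_c^w)(U)=(Fs_c^ws_a^v)(U).
\]
By symmetry the two outer frames also agree on $\Proj(w^\perp)$. They are therefore equal, by Lemma~\ref{lem:generate} with $z=v$ and $k,k'$ orthogonal to $v$ and $w$.

By (c), the frame $F\gamma^v\gamma^w$ is obtained by applying $s_a^vs_a^w$ for the successive letters $s_a$ of $\gamma$. Since $R_vR_w=1-2P_\Pi$, part (d) follows from~\eqref{eq:twice}.
\end{proof}

\section{Quantum states}
\label{sec:states}

Gleason's theorem~\cite{gleason} says that for $3\le n<\infty$ every state on $\Proj(\R^n)$ has the form $U\mapsto\mathrm{tr}(\rho P_U)$ with $\rho$ positive semidefinite. Applying it to $\omega\circ F$, we obtain for each frame $F$ a positive semidefinite symmetric bilinear form $\rho_F$ on $V$ with
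\[
 \rho_F(v,v)=\omega(F(v))\qquad\text{for unit vectors }v.
\]
By polarization, $\rho_{Fg}(v,w)=\rho_F(gv,gw)$, and frames that agree on $\Proj(W)$ have forms that agree on $W$.

In quantum computation the Hadamard test reads off the expectation of a unitary from an off-diagonal entry of the state of its control. We use this as a definition. Give the group algebra $\R\Gamma$ the involution $\gamma^*=\gamma^{-1}$, let $E_{ij}$ be the matrix units of $M_2(\R\Gamma)$, and put $X=\spn(x_1,x_2)$. For an adapted frame $F$, define a linear functional $\beta_F$ on $M_2(\R\Gamma)$ by
\[
 \beta_F(\gamma E_{ij})=\rho_{F\gamma^X}(x_i,y_j)=\rho_{F\gamma^{x_i}}(x_i,y_j).
\]
The two expressions agree by Proposition~\ref{prop:rules}(a) and (c).

\begin{lemma}
\label{lem:covariance}
Let $F$ be adapted.
\begin{enumerate}
\item[(a)] If $G=F\delta_1^{x_1}\delta_2^{x_2}\epsilon_1^{y_1}\epsilon_2^{y_2}$ with $\delta_i,\epsilon_j\in\Gamma$, then $\beta_G(\gamma E_{ij})=\beta_F(\delta_i\gamma\epsilon_j^{-1}E_{ij})$.
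\item[(b)] For $r\in O(2)$, let $g$ fix $Z$ pointwise and satisfy $gx_j=\sum_ir_{ij}x_i$ and $gy_j=\sum_ir_{ij}y_i$. Then $\beta_{Fg}(T)=\beta_F(rTr^*)$ for all $T\in M_2(\R\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), put $\Pi=\spn(x_i,y_j)$, $i'=3-i$ and $j'=3-j$. Proposition~\ref{prop:rules} gives
\[
 G\gamma^{x_i}=F(\delta_i\gamma\epsilon_j^{-1})^{x_i}\,\epsilon_j^\Pi\,\delta_{i'}^{x_{i'}}\,\epsilon_{j'}^{y_{j'}},
\]
and shows that the last three operations do not change a frame on $\Proj(\Pi)$. For (b), we have $Fg\gamma^X=F\gamma^Xg$ because $gX=X$. Hence
\[
 \beta_{Fg}(\gamma E_{ij})=\rho_{F\gamma^X}(gx_i,gy_j)=\sum_{k,l}r_{ki}r_{lj}\,\beta_F(\gamma E_{kl})=\beta_F(r\gamma E_{ij}r^*).\qedhere
\]
\end{proof}

Define $m\colon\R\Gamma\to\R$ by $m(\eta)=2\beta_{F_0}(\eta E_{11})$, and put $q_a=\frac12(1-s_a)$. The next two propositions say that $m$ respects the logic of $A$ and that it is positive.

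\begin{proposition}
\label{prop:additive}
For all $\delta,\epsilon\in\Gamma$, the function $a\mapsto m(\delta q_a\epsilon)$ is additive on orthogonal pairs, and its value at $a=1$ is $m(\delta\epsilon)$. Moreover $m(q_a)=p(a)$.
\end{proposition}
\begin{proof}
Let $G=F_0\delta^{x_1}(\epsilon^{-1})^{y_1}$ and $G_\pm=G(x_1\pm y_1)$. By Lemma~\ref{lem:covariance}(a) we have $m(\delta\gamma\epsilon)=2\rho_{G\gamma^{x_1}}(x_1,y_1)$. The reflection $R_{x_1}$ interchanges the lines spanned by $x_1+y_1$ and $x_1-y_1$. So, with $b=\alpha_G(a)$,
\begin{align*}
 m(\delta\epsilon)&=\omega(G_+)-\omega(G_-),\\
 m(\delta s_a\epsilon)&=\omega(G_+\wedge\neg b)+\omega(G_-\wedge b)-\omega(G_-\wedge\neg b)-\omega(G_+\wedge b).
\end{align*}
Subtracting gives
\[
 m(\delta q_a\epsilon)=\omega(G_+\wedge\alpha_G(a))-\omega(G_-\wedge\alpha_G(a)).
\]
As $\alpha_G$ is a morphism into $C_G(V)$, the first two claims follow. If $\delta=\epsilon=1$, then $\omega(G_+)=1$, $\omega(G_-)=0$ and $\alpha_G=\alpha$, so the right-hand side is $p(a)$.
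\end{proof}

\begin{proposition}
\label{prop:positive}
We have $m(\eta\eta^*)\ge0$ for all $\eta\in\R\Gamma$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:rules}(d), the frames $F_0\gamma^X$ and $F_0$ agree on $\spn(x_2)$ and $\spn(y_2)$. These lines are orthogonal to $\psi$, so they have probability zero. By the Cauchy--Schwarz inequality, $\beta_{F_0}(\gamma E_{ij})=0$ unless $i=j=1$. Thus
\begin{equation}
\label{eq:corner}
 2\beta_{F_0}(T)=m(T_{11})\qquad\text{for all }T\in M_2(\R\Gamma).
\end{equation}

Let $\Delta=\spn(x_1+y_1,x_2+y_2)$, and let $u\in M_2(\R\Gamma)$ be a product of elements of $O(2)$ and matrices $d_\gamma=\mathrm{diag}(\gamma,1)$ with $\gamma\in\Gamma$. We claim that there is an adapted frame $G$ with
\[
 G(\Delta)=F_0(\Delta)\qquad\text{and}\qquad\beta_G(T)=\beta_{F_0}(uTu^*)\text{ for all }T.
\]
For $u=1$ take $F_0$. If $G$ works for $u$, then $Gg$ works for $ur$ by Lemma~\ref{lem:covariance}(b), since $g\Delta=\Delta$. Likewise $G\gamma^{x_1}\gamma^{y_1}$ works for $ud_\gamma$ by Lemma~\ref{lem:covariance}(a) and Proposition~\ref{prop:rules}(d), since $R_{x_1}R_{y_1}\Delta=\Delta$. This proves the claim.

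Because $\psi\in\Delta$, we have $\omega(G(\Delta))=1$. So the vector $x_2-y_2\in\Delta^\perp$ lies in the kernel of $\rho_G$, and~\eqref{eq:corner} gives
\begin{equation}
\label{eq:entry}
 m(u_{12}u_{12}^*)=2\beta_G(E_{22})=2\rho_G(x_2,y_2)=2\rho_G(x_2,x_2)\ge0.
\end{equation}

Finally, let $\eta=\sum_{k=1}^nc_k\gamma_k$. For real $t$, apply~\eqref{eq:entry} to
\[
 u(t)=\prod_{k=1}^n d_{\gamma_k}\begin{pmatrix}\cos c_kt&\sin c_kt\\-\sin c_kt&\cos c_kt\end{pmatrix}d_{\gamma_k^{-1}}.
\]
The entries of $u(t)$ stay in a fixed finite-dimensional subspace of $\R\Gamma$, and $u(t)_{12}=t\eta+O(t^2)$. Dividing by $t^2$ and letting $t\to0$ gives $m(\eta\eta^*)\ge0$.
\end{proof}

We can now finish the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace $m$ by $\eta\mapsto\frac12(m(\eta)+m(\eta^*))$. Propositions~\ref{prop:additive} and~\ref{prop:positive} remain true, because $(\delta q_a\epsilon)^*=\epsilon^{-1}q_a\delta^{-1}$. Now $m$ is a real symmetric positive definite function on $\Gamma$ with $m(1)=1$. The GNS construction provides a unitary representation $\sigma$ of $\Gamma$ on a complex Hilbert space $H$, and a cyclic unit vector $\xi$ with $m(\eta)=\langle\xi,\sigma(\eta)\xi\rangle$.

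Each $\sigma(q_a)$ is a projection; let $\pi(a)$ be its range. Since $\xi$ is cyclic, Proposition~\ref{prop:additive} shows that $\sigma(q_1)=1$, and that $\sigma(q_{a\vee b})=\sigma(q_a)+\sigma(q_b)$ for orthogonal $a,b$. Two projections whose sum is a projection are orthogonal. So on each Boolean subalgebra of $A$ we have a finitely additive projection-valued measure, that is, a homomorphism. As $A$ is the colimit of its Boolean subalgebras~\cite[Theorem~4]{bh}, the map $\pi\colon A\to\Proj(H)$ is a morphism. Lastly, $\|\sigma(q_a)\xi\|^2=m(q_a)=p(a)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} holds with any real or complex ancilla $K$ of dimension at least eight, and in particular with three qubits. To see this, let $V$ be the real span of eight orthonormal vectors including $\psi$. Taking spans in $K$ turns $F$ into a frame $\Proj(V)\to\down e$, where $e=F(\spn V)$ has probability one. Now replace $L$ by $\down e$ and $\alpha(a)$ by $\alpha(a)\wedge e$.
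\end{remark}

\subsection{Correlations and representations}

Consider a family of measurements with finitely many outcomes each, together with a relation saying which pairs are compatible. In a Bell scenario, distinct measurements are compatible when they belong to different parties. The Boolean algebras of the pairwise compatible subfamilies have a colimit $A$ among partial Boolean algebras, and the states on $A$ are exactly the no-signalling correlations of the scenario~\cite{ab}. A morphism $A\to\Proj(H)$ is a choice of projective measurements on $H$ in which compatible ones commute. So Theorem~\ref{thm:main} specializes as follows.

\begin{corollary}
\label{cor:bell}
In every such scenario, and in particular in every Bell scenario with any number of parties, a correlation admits the ancilla $\R^8$ if and only if it is a commuting-operator quantum correlation. \qed
\end{corollary}

Thus, suppose that the sharp events of every system of a theory form a transitive partial Boolean algebra, and that any preparation can be made alongside that of three qubits in a pure state. Then every correlation between sharp measurements of the theory is quantum. If there are enough states, the events themselves are subspaces of a Hilbert space. Say that a set of states \emph{determines the order} if $a\le b$ whenever $p(a)\le p(b)$ for all $p$ in the set.

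\begin{corollary}
A partial Boolean algebra $A$ has a morphism $\pi\colon A\to\Proj(H)$ with $\pi(a)\subseteq\pi(b)$ only for $a\le b$, for some $H$, if and only if the states that admit the ancilla $\R^8$ determine its order.
\end{corollary}
\begin{proof}
Given $\pi$, the vector states determine the order. Conversely, take the direct sum of the morphisms supplied by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Mixed ancillas}

The requirement on the state of the ancilla cannot be dropped. Let $I_n$ consist of all idempotent real $n\times n$ matrices, symmetric or not, with commuting ones commeasurable. It is a transitive partial Boolean algebra, and normalized rank is a state on it. Tensoring with identity matrices maps $I_3$ and $\Proj(\R^8)$ to commeasurable subalgebras of $I_{24}$. The rank state restricts to the rank state on $I_3$ and to the maximally mixed state on $\Proj(\R^8)$.

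\begin{proposition}
\label{prop:mixed}
The rank state on $I_3$ is not quantum.
\end{proposition}
\begin{proof}
Let $p$ be any state on $I_3$. Fix a plane $\Pi\subseteq\R^3$ and $w\notin\Pi$. The idempotents with range $\Pi$ are the $e_u$ with $e_uw=u$, for $u\in\Pi$. Given a basis $u,u'$ of $\Pi$, let $f_\lambda$ send $(u,u',w)$ to $(u,0,\lambda u)$, and let $f'_\mu$ send it to $(0,u',\mu u')$. These idempotents are orthogonal, with sum $e_{\lambda u+\mu u'}$. Hence $h(u)=p(e_u)-p(e_0)$ satisfies $h(u+u')=h(u)+h(u')$ for all linearly independent $u,u'$. Writing $u=(u+u')-u'$ gives $h(-u')=-h(u')$. Writing $2u=(u+u')+(u-u')$ then gives $h(2u)=2h(u)$. Since $h$ is bounded, $h=0$.

So on idempotents of rank two, $p$ depends only on the range. By transposition it also depends only on the kernel. Any two planes have a common complementary line, so $p$ is constant in rank two, and hence equals $\frac13$ in rank one. If $\pi\colon I_3\to\Proj(H)$ were a morphism with $H\ne0$, this would apply to every vector state. Then $P_{\pi(e)}=\frac13$ for $e$ of rank one, which is absurd.
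\end{proof}

\section{Seven dimensions}
\label{sec:seven}

The number eight entered as the number of joint outcomes of three binary questions. This section shows that it is the true threshold, already in the CHSH scenario of two parties with two binary measurements each.

Let $\Lambda=\langle s,t\mid s^2=t^2=1\rangle$, and let $\Lambda'$ be a second copy with generators $s',t'$. Let $\cD\subseteq\C[\Lambda\times\Lambda']$ be the span of the nine elements $gh$ with $g\in\{1,s,t\}$ and $h\in\{1,s',t'\}$. Reading $s,t,s',t'$ as the four observables, a no-signalling correlation is a linear functional on $\cD$. It is \emph{almost quantum}, or of level $1+AB$ in the hierarchy of~\cite{npa}, if it extends to a linear functional $\varphi$ on $\C[\Lambda\times\Lambda']$ with $\varphi(x^*x)\ge0$ for all $x\in\cD$. Navascu\'es, Guryanova, Hoban and Ac\'in~\cite{ngha} showed that this scenario has an almost quantum correlation that is not quantum.

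For commuting self-adjoint unitaries $S_1,S_2,S_3$ and $I\subseteq\{1,2,3\}$, write $S_I=\prod_{i\in I}S_i$ and $S=S_1S_2S_3$.

\begin{lemma}
\label{lem:vector}
Let $(S_i)$ and $(S_i')$ be two commuting triples of self-adjoint unitaries on $\C^N$ with $N\le7$. If $S_Iz=S_I'z$ whenever $|I|\le2$, then $Sz=S'z$.
\end{lemma}
\begin{proof}
Put $v=\frac18(Sz-S'z)$. Since $\langle z,Sz\rangle=\langle S_1z,S_2S_3z\rangle=\langle z,S'z\rangle$, we have $v\perp z$. For $\chi\in\{\pm1\}^3$ let $P_\chi=\prod_i\frac12(1+\chi_iS_i)$, and define $P_\chi'$ likewise. Then $P_\chi z-P_\chi'z=\pm v$. One of the eight orthogonal projections $P_\chi'$ must vanish. For this $\chi$ we have $P_\chi z=\pm v$, and so $\|v\|^2=\langle z,P_\chi z\rangle=0$.
\end{proof}

\begin{lemma}
\label{lem:degree}
Let $N\le7$, and let $S_1,S_2,S_3$ be commuting self-adjoint unitaries in $M_N(\C[\Lambda\times\Lambda'])$. If $S_I\in M_N(\cD)$ whenever $|I|\le2$, then $S\in M_N(\cD)$.
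\end{lemma}
\begin{proof}
Suppose first that $s',t'$ do not occur. For $|I|\in\{1,2\}$ write $S_I=a_I+b_Is+c_It$ with coefficients in $M_N(\C)$. The self-adjoint element $S=S_IS_{I^c}$ has the form
\[
 S=a+bs+ct+Tst+T^*ts,\qquad\text{where }T^*=c_Ib_{I^c}.
\]
The coefficient of $st$ in $S_I^2=1$ gives $b_Ic_I=0$, so $b_IT^*=0$ for all these $I$. The coefficient of $tsts$ in $S^2=1$ gives $(T^*)^2=0$. For $\tau=\pm1$, substituting $(s,t)=(1,\tau)$ and $(s,t)=(-1,\tau)$ produces two triples on $\C^N$. They satisfy the hypothesis of Lemma~\ref{lem:vector} for every $z$ in the range of $T^*$. Hence $(b+\tau(T+T^*))T^*=0$ for both values of $\tau$. It follows that $TT^*=0$, so $T=0$.

In general, $S=S_1(S_2S_3)$ is a combination of elements $gh$ with $g\in\{1,s,t,st,ts\}$ and $h\in\{1,s',t',s't',t's'\}$. By the first case, the coefficients of $st$ and of $ts$ vanish under all four substitutions of signs for $s',t'$. So they are matrix multiples of $s't'-t's'$. The same holds with the parties interchanged, and therefore
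\[
 S=S_0+T(st-ts)(s't'-t's')
\]
for some $S_0\in M_N(\cD)$ and $T\in M_N(\C)$. As $S$ is self-adjoint, so is $T$. The coefficient of $stst\,s't's't'$ in $S^2=1$ is $T^2$. Hence $T=0$.
\end{proof}

\begin{theorem}
\label{thm:seven}
For $1\le N\le7$, every almost quantum correlation of the CHSH scenario admits the ancilla $\C^N$, and hence also $\R^N$. Consequently Theorem~\ref{thm:main} fails for every ancilla of dimension less than eight.
\end{theorem}
\begin{proof}
Let $L$ be the set of self-adjoint idempotents of $M_N(\C[\Lambda\times\Lambda'])$ that lie in $M_N(\cD)$. Declare $e\odot f$ when $ef=fe\in M_N(\cD)$, and put $\neg e=1-e$, $e\wedge f=ef$ and $e\vee f=e+f-ef$.

If $e_1,e_2,e_3$ are pairwise commeasurable, then Lemma~\ref{lem:degree} for $S_i=1-2e_i$ shows that $e_1e_2\odot e_3$. By induction, a pairwise commeasurable set generates a commutative unital $*$-algebra contained in $M_N(\cD)$. The projections of that algebra witness (S). Moreover $e\le f$ just means $ef=fe=e$, so $L$ is transitive.

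For each of the four contexts $(g,h)\in\{s,t\}\times\{s',t'\}$, the projections in $\spn(1,g,h,gh)$, viewed as scalar matrices, form a Boolean subalgebra of $L$. These inclusions agree on overlaps, and so induce a morphism $\alpha$ from the algebra of the scenario to $L$. Put $F(U)=P_U\in M_N(\C)$. This is a morphism, and its image is commeasurable with that of $\alpha$.

Let $\varphi$ witness that the correlation is almost quantum, choose a unit vector $\psi\in\C^N$, and put $\omega(e)=\varphi(\psi^*e\psi)$. The entries $x_1,\dots,x_N$ of the column $e\psi$ lie in $\cD$, so
\[
 \omega(e)=\varphi(\psi^*e^*e\psi)=\sum_j\varphi(x_j^*x_j)\ge0.
\]
Being additive and normalized, $\omega$ is a state. It restricts to the given correlation along $\alpha$, and $\omega(F(\spn\psi))=1$.
\end{proof}

We end with three comments on the scope of these results.
\begin{itemize}
\item In Corollary~\ref{cor:bell}, commuting-operator correlations cannot be replaced by limits of finite-dimensional ones. All of the former admit the ancilla, and the two sets differ~\cite{mipre}.

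\item The composite in Theorem~\ref{thm:seven} is not degenerate. Both $\alpha$ and $F$ are injective, and $\omega(\alpha(a)\wedge F(U))=p(a)\|P_U\psi\|^2$, where $p$ is the given correlation. So the threshold remains eight if these conditions are added to Definition~\ref{def:ancilla}.

\item The quantum ancilla cannot be replaced by independent copies of the system itself, since $n$ copies of the state in Proposition~\ref{prop:mixed} coexist in $I_{3^n}$. That state is not a Bell correlation, however. We do not know whether a theory that has no eight-dimensional quantum system, but obeys Specker's principle and is closed under composition, can have post-quantum Bell correlations.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ab} S.~Abramsky and R.~S. Barbosa. The logic of contextuality. In \emph{Computer Science Logic 2021}, LIPIcs 183, 2021. arXiv:2011.03064.

\bibitem{afls} A.~Ac\'in, T.~Fritz, A.~Leverrier and A.~B. Sainz. A combinatorial approach to nonlocality and contextuality. \emph{Comm. Math. Phys.} 334:533--628, 2015.

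\bibitem{atc} B.~Amaral, M.~Terra Cunha and A.~Cabello. The exclusivity principle forbids sets of correlations larger than the quantum set. \emph{Phys. Rev. A} 89:030101, 2014.

\bibitem{bh} B.~van den Berg and C.~Heunen. Noncommutativity as a colimit. \emph{Appl. Categ. Structures} 20:393--414, 2012.

\bibitem{cabello12} A.~Cabello. Specker's fundamental principle of quantum mechanics. arXiv:1212.1756, 2012.

\bibitem{cabello19} A.~Cabello. Quantum correlations from simple assumptions. \emph{Phys. Rev. A} 100:032120, 2019.

\bibitem{cabello26} A.~Cabello. Plenitude of ideal correlations explains quantum theory. arXiv:2611.21448, 2026.

\bibitem{lo} T.~Fritz, A.~B. Sainz, R.~Augusiak, J.~B. Brask, R.~Chaves, A.~Leverrier and A.~Ac\'in. Local orthogonality as a multipartite principle for quantum correlations. \emph{Nature Commun.} 4:2263, 2013.

\bibitem{gleason} A.~M. Gleason. Measures on the closed subspaces of a Hilbert space. \emph{J. Math. Mech.} 6:885--893, 1957.

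\bibitem{gonda} T.~Gonda, R.~Kunjwal, D.~Schmid, E.~Wolfe and A.~B. Sainz. Almost quantum correlations are inconsistent with Specker's principle. \emph{Quantum} 2:87, 2018.

\bibitem{hancheolsen} H.~Hanche-Olsen. JB-algebras with tensor products are C*-algebras. In \emph{Operator Algebras and their Connections with Topology and Ergodic Theory}, Lecture Notes in Math. 1132, pages 223--229. Springer, 1985.

\bibitem{mipre} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen. MIP*=RE. arXiv:2001.04383, 2020.

\bibitem{ks} S.~Kochen and E.~P. Specker. The problem of hidden variables in quantum mechanics. \emph{J. Math. Mech.} 17:59--87, 1967.

\bibitem{mermin} N.~D. Mermin. Simple unified form for the major no-hidden-variables theorems. \emph{Phys. Rev. Lett.} 65:3373--3376, 1990.

\bibitem{ngha} M.~Navascu\'es, Y.~Guryanova, M.~J. Hoban and A.~Ac\'in. Almost quantum correlations. \emph{Nature Commun.} 6:6288, 2015.

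\bibitem{npa} M.~Navascu\'es, S.~Pironio and A.~Ac\'in. A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations. \emph{New J. Phys.} 10:073013, 2008.

\bibitem{vonneumann} J.~von Neumann. \emph{Continuous Geometry}. Princeton University Press, 1960.

\bibitem{pr} S.~Popescu and D.~Rohrlich. Quantum nonlocality as an axiom. \emph{Found. Phys.} 24:379--385, 1994.

\bibitem{ramanathan} R.~Ramanathan. No-disturbance-without-uncertainty generates the quantum set in the simplest Bell scenario. arXiv:2610.08749, 2026.

\bibitem{specker} E.~Specker. Die Logik nicht gleichzeitig entscheidbarer Aussagen. \emph{Dialectica} 14:239--246, 1960.

\bibitem{yan} B.~Yan. Quantum correlations are tightly bound by the exclusivity principle. \emph{Phys. Rev. Lett.} 110:260406, 2013.

\end{thebibliography}

\end{document}
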